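\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introprop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Proj}{\mathbb{P}^1}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\pri}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\symb}{\mathrm{Symb}}
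\newcommand{\h}{\mathrm{H}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tm}{w_{\mathrm{Tm}}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Phit}{\widetilde{\Phi}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of the exceptional zero formula\\ for Bianchi modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera Salazar and Williams proved that, at an exceptional zero, the derivative of the $p$-adic $L$-function of a Bianchi eigenform is given by the classical $L$-value and an $\LL$-invariant that does not depend on the twist. We give a short proof of their theorem in its full generality. We trace the overconvergent modular symbol down to level prime to $\pri$, where it extends canonically to functions that are homogeneous up to a logarithm. The $\LL$-invariant measures the failure of this extension to be an Atkin--Lehner eigenvector, and evaluating that failure on an explicit function gives the formula. The proof uses no Bruhat--Tits tree, no $p$-arithmetic cohomology and no non-vanishing theorem for $L$-values.
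\end{abstract}

\section*{Introduction}

A $p$-adic $L$-function recovers classical $L$-values only up to modified Euler factors at $p$. When one of these factors is zero the classical value is lost, and one looks for it in the derivative. For a classical newform, Mazur, Tate and Teitelbaum \cite{MTT86} predicted that it reappears there multiplied by a constant, the \emph{$\LL$-invariant}, which is the same for every twist having such an exceptional zero.

Greenberg and Stevens \cite{GS93} proved this in weight 2 using Hida families. Darmon \cite{Dar01} in weight 2, and Orton \cite{Ort04} in higher weight, later obtained the independence of the twist from modular symbols on the Bruhat--Tits tree. Their method needs no algebraic geometry, and Barrera Salazar and Williams \cite{BW19} carried it over to Bianchi modular forms. The purpose of this paper is to prove the main theorem of \cite{BW19} directly, working only with modular symbols for two congruence subgroups.

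\subsection*{Outline of method and plan of paper}

Let $F$ be an imaginary quadratic field of class number one, let $p$ be any prime, and let $\pri=(\pi)$ be a prime of $F$ above $p$. Let $\n=\pri\m$, where $\pri\nmid\m$ and every prime above $p$ divides $\n$. Let $f$ be a cuspidal Bianchi eigenform of level $\Gamma_0(\n)$ and weight $(k,k)$, with $k$ even. We assume that $f$ is new at $\pri$, with Atkin--Lehner eigenvalue $-\omega$, and has small slope at any other prime above $p$. These are the hypotheses of \cite{BW19}. The form may be old at primes dividing $\m$.

Sections \ref{sec:prelim} and \ref{sec:Lp} contain background: multiplicity one, the classical and overconvergent symbols $\phi$ and $\Psi$ of $f$, and the definition of the $p$-adic $L$-function.

In Section \ref{sec:log} we view $\Psi$ as a functional on homogeneous functions of two variables, so that the Atkin--Lehner operator $W$ can be applied to it. The symbol $\Phi=\Psi+\omega\Psi|W$ is a trace, so it has level $\m$. The obstruction to extending $\Phi$ to functions that are homogeneous up to a logarithm lies in classical cohomology of level $\m$, and so does the ambiguity of an extension. As $f$ does not occur at that level, we obtain:

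\begin{introprop}
The symbol $\Phi$ has a unique logarithmic extension $\Phit$ of level $\m$ with the same Hecke eigenvalues away from $\pri$. There is a scalar $\LL_\pri$ such that
\[\omega\,\Phit|W-\Phit=\LL_\pri\,\phi .\]
\end{introprop}

In Section \ref{sec:values} we evaluate this identity on the path between $a/c$ and $\infty$ and on one explicit function. The result is that the contribution of the cusp $\pi a/c$ to the $p$-adic derivative equals $\omega\LL_\pri$ times the contribution of $a/c$ to the classical $L$-value, up to an error of the form $\omega J(a)-J(\pi a)$. The errors cancel in a finite character sum. In Section \ref{sec:main} we deduce the main result, whose notation is explained in Sections \ref{sec:prelim} and \ref{sec:Lp}.

\begin{introthm}[{\cite[Theorem B and \S9]{BW19}}]
There exists $\LL_\pri\in\C_p$, depending only on $f$ and $\pri$, with the following property. If $\chi$ is a finite order Hecke character with $\chi(\pri)=\omega$, and $\ff$ is the $p$-part of its conductor, then $L_p(f,\chi\tm^{k/2},\mathbf{k/2})=0$ and
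\[\frac{\partial}{\partial s_\pri}L_p(f,\chi\tm^{k/2},\mathbf s)\Big|_{\mathbf s=\mathbf{k/2}}
=\LL_\pri\Bigg[\prod_{\q\mid p,\ \q\ne\pri}Z_\q(\chi)\Bigg]\frac{K(\chi)}{\lambda_\ff}\cdot\frac{\Lambda(f,\chi,k/2+1)}{\Omega_f}.\]
\end{introthm}

Section \ref{sec:remarks}, which is not needed for the proof, discusses the branch of the logarithm.

\subsection*{Comparison to relevant literature}

The proof in \cite{BW19} spreads $f$, $\phi$ and $\Psi$ over the tree and constructs two classes in the cohomology of a $\pri$-arithmetic group, one of them from double integrals. It evaluates these on hyperbolic elements, which requires a limiting argument along an infinite path. It then compares them using the exact sequence of the tree and a non-vanishing theorem of Rohrlich. None of these steps occurs below, and no result of \cite{BW19} is used. We keep two of its external inputs: Williams' construction of $\phi$ and $\Psi$ \cite{Wil17}, and the description of the cohomology of Bianchi threefolds by automorphic forms. In particular the underlying arithmetic fact, that $f$ does not occur at level $\m$, is the same as in \cite{Dar01,Ort04,BW19}.

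The closest work in spirit is representation-theoretic, and we borrow two ideas from it.
\begin{itemize}
\item The space of logarithmic functions is Breuil's \cite[\S2.1]{Bre04}. Over $\Q$, Breuil \cite{Bre10} related it to modular symbols and to the Darmon--Orton invariant, and Emerton \cite{Eme05} derived the exceptional zero formula from that point of view.
\item Equation \eqref{eq:theta} is a form of the cocycle computation of Spie{\ss} \cite{Spi14}, in which a truncated logarithm differs from its translate by a function of compact support.
\end{itemize}
Spie{\ss}' method, for trivial coefficients, has been extended to general number fields \cite{Dep16,Ber17} and to $\GL_3$ \cite{BGW25}. Gehrmann and Pati \cite{GP21} construct automorphic $\LL$-invariants in arbitrary weight without the tree, using resolutions and Ext groups of representations of $\mathrm{PGL}_2(F_\pri)$. These works all pass through $p$-arithmetic cohomology.

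Distribution-valued symbols of level prime to $p$ go back to \cite{GS93}. In \cite{BDI10,DG12}, objects playing the role of $\Phit$ are obtained by differentiating a $p$-adic family. Our contribution is to construct $\Phit$ without a family, and to read off both the $\LL$-invariant and the formula from its Atkin--Lehner defect.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We keep $F$, $\pri=(\pi)$, $\n=\pri\m$, $k$ and $f$ as in the introduction. Let $\roi$ be the ring of integers of $F$, and put $F_p=F\otimes\Q_p$ and $\roi_p=\roi\otimes\Z_p$. Fix an isomorphism $\C\cong\overline{\Q}_p$ and a sufficiently large finite extension $L$ of $\Q_p$. Let $\sigma,\bar\sigma:F_p\to L$ be the two $\Q_p$-algebra homomorphisms, and let $N=\sigma\bar\sigma$ be the norm. For a prime $\q=(q)$ we have $N(q)=N(\q)$. `Locally analytic' always means locally $\Q_p$-analytic.

Put $G=\GL_2(F)$. For a non-zero ideal $\ida$, let $\Gamma_0(\ida)$ be the group of matrices in $\GL_2(\roi)$ that are upper triangular modulo $\ida$.

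By restriction to the unit ideles, a finite order Hecke character $\chi$ of conductor $(c)$ gives a character of $(\roi/c)^\times$ that is trivial on $\roi^\times$. We extend this by zero to $\roi/c$, and write $\chi(\q)=\chi(q)$.\footnote{This is the convention of the computations in \cite[\S7]{BW19}. For $\q\nmid c$, the idele class character takes the inverse value on a uniformiser at $\q$. The condition $\chi(\pri)=\omega=\pm1$ is the same in both conventions.}

\subsection{Bianchi modular symbols}

Let $\Delta_0=\mathrm{Div}^0(\Proj(F))$, with $G$ acting by M\"obius transformations. If $M$ is a left $L[G]$-module with algebraic dual $M^*$, then $G$ acts on the right of $\Hom(\Delta_0,M^*)$ by
\[(\eta|\gamma)\{r-s\}(h)=\eta\{\gamma r-\gamma s\}(\gamma h).\]

\begin{definition}
Put $\h^i_\ida(M^*)=\h^i(\Gamma_0(\ida),\Hom(\Delta_0,M^*))$. The space of \emph{modular symbols of level $\ida$} is $\symb_\ida(M^*)=\h^0_\ida(M^*)$.
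\end{definition}

For a prime $\q=(q)$, the double coset $\Gamma_0(\ida)\smat100q\Gamma_0(\ida)$ consists of the integral matrices $\smat abcd$ with $c\in\ida$, with $a$ prime to $\ida$, and with determinant generating $\q$. Let $T_\q$ be $N(\q)^{k/2}$ times the associated operator on $\h^i_\ida(M^*)$. On symbols,
\[\eta|T_\q=N(\q)^{k/2}\Bigg[\sum_{j\bmod q}\eta\Big|\mat1j0q+\eta\Big|\mat q001\Bigg].\]
If $\q\mid\ida$, the last term is omitted and we also write $U_\q$. These operators commute with each other and with the maps in long exact sequences.

Let $\T$ be the polynomial algebra over $L$ on the $T_\q$ for \emph{all} $\q\neq\pri$, including those dividing $\m$. The inclusion $\symb_\m(M^*)\subset\symb_\n(M^*)$ is $\T$-linear. We write $\lambda_I$ for the Hecke eigenvalue of $f$ at an ideal $I$. A subscript $f$ on a $\T$-module denotes the subspace where $T_\q=\lambda_\q$ for all $\q\ne\pri$.

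We let $G$ act on functions of a row vector $\xi=(x,y)\in F_p^2$ by
\begin{equation}\label{eq:action}
(\gamma h)(\xi)=N(\det\gamma)^{-k/2}\,h(\xi\gamma).
\end{equation}
Let $V$ be the $G$-module spanned over $L$ by the functions $\sigma(x^iy^{k-i})\bar\sigma(x^jy^{k-j})$ for $0\le i,j\le k$. Setting $(x,y)=(1,z)$ identifies $V$ with the usual space of polynomials of degree at most $k$ in each of $\sigma(z)$ and $\bar\sigma(z)$. Let $\Lambda(f,\chi,s)$ be the normalised $L$-function of $f$ twisted by $\chi$.

\begin{theorem}[{\cite[\S2 and Theorem 2.11]{Wil17}}]\label{thm:birch}
There are a period $\Omega_f\in\C^\times$ and a non-zero symbol $\phi\in\symb_\n(V^*)$, with $\phi|T_\q=\lambda_\q\phi$ for all $\q$, such that for every finite order Hecke character $\chi$ of conductor $(c)$,
\[\sum_{a\bmod c}\chi(a)\,\phi\{a/c-\infty\}\big(N(a+cz)^{k/2}\big)=K(\chi)\,\frac{\Lambda(f,\chi,k/2+1)}{\Omega_f}.\]
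Here $K(\chi)$ is an explicit non-zero multiple of a Gauss sum.\footnote{In the notation of \cite[\S3.2]{BW19}, $K(\chi)=\frac12D^{k/2+1}\tau(\chi^{-1})|c|^{k/2}\,\#\roi^\times$. Its shape plays no role here. The formula in \cite[\S9]{BW19} is printed without the factor $\frac12$, which only rescales $\LL_\pri$.}
\end{theorem}

\subsection{Multiplicity one}

Let $\mathcal H_3$ be hyperbolic 3-space. Since $F$ has class number one, $Y_\ida=\Gamma_0(\ida)\backslash\mathcal H_3$ is the whole adelic locally symmetric space of level $\ida$. We use the following standard results. For (i), see \cite[\S3]{Har87} and \cite[Proposition 3.1]{Hid94}; for (ii), see \cite{JL70} and \cite[Theorem 4.4]{JS81}.

\begin{theorem}\label{thm:harder}\leavevmode
\begin{itemize}
\item[(i)] For $j=1,2$, the space $\h^j_c(Y_\ida,V^*)\otimes_L\C$ is finite-dimensional. It has a Hecke submodule isomorphic to the space of cusp forms of weight $(k,k)$ and level $\Gamma_0(\ida)$. Every eigensystem in the quotient is Eisenstein, that is, given away from $\ida$ by a pair of Hecke characters.
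\item[(ii)] The eigenvalues of a cuspidal eigenform outside any finite set of primes are not Eisenstein, and they determine the cuspidal representation in which it lies.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:mult}\leavevmode
\begin{itemize}
\item[(i)] Some $R\in\T$ has eigenvalue $1$ on $f$ and kills both $\symb_\m(V^*)$ and $\h^1_\m(V^*)$. In particular $\symb_\m(V^*)_f=0$.
\item[(ii)] We have $\symb_\n(V^*)_f=L\phi$.
\end{itemize}
\end{proposition}

\begin{proof}
The Borel--Serre enlargement $\overline{\mathcal H}_3$ is contractible, and its boundary is a disjoint union of planes indexed by $\Proj(F)$ \cite{BS73}. So the $G$-module $\h^j(\overline{\mathcal H}_3,\partial\overline{\mathcal H}_3;V^*)$ is $\Hom(\Delta_0,V^*)$ for $j=1$, and zero otherwise. The group $\Gamma_0(\ida)$ acts properly and $L$ has characteristic zero. As in \cite[Proposition 4.2]{AS86}, the spectral sequence of this action therefore gives Hecke-equivariant isomorphisms $\h^i_\ida(V^*)\cong\h^{i+1}_c(Y_\ida,V^*)$.

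Let $\Pi$ be the cuspidal representation containing $f$. As $f$ is new at $\pri$, the component $\Pi_\pri$ has conductor $\pri$. It thus has no spherical vector, and its Iwahori-fixed vectors form a line \cite{Cas73}.

(i) Since $\Pi$ has no vector of level $\m$, Theorem \ref{thm:harder} shows that the eigensystem of $f$ does not occur in the finite-dimensional module $\h^0_\m(V^*)\oplus\h^1_\m(V^*)$. Hence the annihilator of this module contains an element with non-zero eigenvalue on $f$. Rescale it to get $R$.

(ii) By Theorem \ref{thm:harder}, an element of $\symb_\n(V^*)_f$ comes from a cusp form in $\Pi$. Its component at $\pri$ lies on the Iwahori-fixed line, so it also has the same $U_\pri$-eigenvalue as $f$. The eigenvalues at all primes determine the Fourier expansion up to a scalar.
\end{proof}

\subsection{The Atkin--Lehner operator}

Write $\m=(m)$, choose $u,v\in\roi$ with $\pi u-mv=1$, and put
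\[\delta=\mat\pi001,\qquad W=\mat1vm{\pi u}\delta=\mat\pi v{\pi m}{\pi u}\in\Gamma_0(\m)\,\delta.\]
Then $W^2\in\pi\Gamma_0(\n)$. Away from $\pri$, the matrix $W$ is integral, invertible and upper triangular modulo $\m$. At $\pri$, it equals $\smat01\pi0\smat mu\pi v$ and so normalises the Iwahori subgroup. Hence $W$ normalises $\Gamma_0(\n)$ and the double coset defining $T_\q$ for each $\q\ne\pri$. It therefore acts $\T$-linearly on $\symb_\n(M^*)$, for every $G$-module $M$.

Scalar matrices act trivially on $V$, so $W$ is an involution of the line $L\phi$. The sign $\omega$ is defined by $\phi|W=-\omega\phi$. The next lemma is the trace identity of \cite[Lemma 7]{AL70}, which holds with arbitrary coefficients.

\begin{lemma}\label{lem:trace}
If $M$ is a $G$-module and $\eta\in\symb_\n(M^*)$, then $\eta|W+N(\pri)^{-k/2}\eta|U_\pri$ has level $\m$.
\end{lemma}

\begin{proof}
The cosets in $\Gamma_0(\n)\backslash\Gamma_0(\m)$ are classified by their bottom rows in $\Proj(\roi/\pri)$. So they are represented by the identity and the matrices
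\[W^{-1}\mat1j0\pi=\mat u{uj-v}{-m}{\pi-mj},\qquad j\bmod\pi,\]
whose bottom rows are $(0:1)$ and $(1:j)$ respectively. The symbol in question is thus the trace of $\eta|W$ to level $\m$.
\end{proof}

Taking $\eta=\phi$ gives an element of $\symb_\m(V^*)_f=0$, and we recover the familiar relation
\begin{equation}\label{eq:lambda}
\lambda_\pri=\omega N(\pri)^{k/2}.
\end{equation}

\section{The $p$-adic $L$-function}\label{sec:Lp}

\subsection{Overconvergent modular symbols}

Let $\mathcal A$ be the space of locally analytic functions $\roi_p\to L$. Let $\Sigma$ be the monoid of integral matrices $\gamma=\smat abcd\in G$ with $c\in\n$ and $a$ prime to $\n$. It acts on $\mathcal A$ by
\[(\gamma\zeta)(z)=N(\det\gamma)^{-k/2}N(a+cz)^k\,\zeta\Big(\frac{b+dz}{a+cz}\Big).\]
This is enough to define $\symb_\n(\mathcal A^*)$ and its Hecke operators.

\emph{Small slope} at $\q\mid p$ means $\ord_p(\lambda_\q)<(k+1)/e_\q$, where $e_\q$ is the ramification index. This holds at $\pri$ by \eqref{eq:lambda}, and at any other $\q\mid p$ by assumption. So the control theorem applies.

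\begin{theorem}[\cite{Wil17}]\label{thm:control}
There is a unique $\Psi\in\symb_\n(\mathcal A^*)$, with values in continuous functionals, that restricts to $\phi$ on $V$ and satisfies $\Psi|U_\q=\lambda_\q\Psi$ for all $\q\mid p$.\footnote{Williams works with subgroups of $\mathrm{SL}_2$ of level divisible by $p$. Invariance under the corresponding group $\Gamma_0\subset\GL_2(\roi)$ follows from uniqueness. If $p$ ramifies, apply his theorem at level $\pri\n$; then $\Psi=\lambda_\pri^{-1}\Psi|U_\pri$ has level $\n$, since $U_\pri$ lowers the level from $\pri^2\m$ to $\pri\m$.}
\end{theorem}

By uniqueness, $\Psi|T_\q=\lambda_\q\Psi$ for every prime $\q$.

\subsection{Definition and exceptional factors}

For $a,c\in\roi$ with $c\ne0$, define a distribution on $\roi_p$ by
\[\nu_{a,c}(\zeta)=\Psi\{a/c-\infty\}\big(\zeta(a+cz)\big).\]
It is supported on $a+c\roi_p$. It depends only on the coset $a+c\roi$, because $\Psi$ is invariant under upper triangular matrices in $\GL_2(\roi)$.

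Let $\chi$ have conductor $(c)=(g)\ff$, with $g$ prime to $p$ and $\ff\mid p^\infty$. Let $\mu_p$ be the distribution on $(\roi/g)^\times\times\roi_p^\times$ given by $\nu_{b,g}$ on $\{b\}\times\roi_p^\times$. We view $\chi$ as a character of this group through its quotient $(\roi/c)^\times$. For $\q\mid p$, let $\ell_\q:\roi_\q^\times\to F_\q\subset L$ be the $p$-adic logarithm.

\begin{definition}\label{def:Lp}
For $\mathbf s=(s_\q)_{\q\mid p}$ near $\mathbf{k/2}=(k/2)_{\q\mid p}$, put
\[L_p(f,\chi\tm^{k/2},\mathbf s)=\int\chi(b,z)\,N(z)^{k/2}\exp\Big(\sum_{\q\mid p}(s_\q-k/2)\,\ell_\q(z_\q)\Big)\,d\mu_p(b,z).\]
The \emph{exceptional factor} at $\q\mid p$ is $Z_\q(\chi)=1-\chi(\q)N(\q)^{k/2}/\lambda_\q$.
\end{definition}

\begin{remark}
This is the function of \cite[\S3.4]{BW19}, expanded about the central point. The Teichm\"uller twist $\tm^{k/2}$ in the notation serves to make the integrand equal $\chi N^{k/2}$ there. We use only that $\ell_\pri$ is a non-zero continuous, hence locally analytic, homomorphism. So for non-split $p$ the proof applies equally to $\ell_\pri=\log_p\circ N$, which gives the cyclotomic variable.
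\end{remark}

Put $\nu_\chi=\sum_{a\bmod c}\chi(a)\nu_{a,c}$. Theorem \ref{thm:birch} says that
\begin{equation}\label{eq:birch}
\nu_\chi(N^{k/2})=K(\chi)\,\Lambda(f,\chi,k/2+1)/\Omega_f.
\end{equation}
The following is the usual computation of modified Euler factors.

\begin{lemma}\label{lem:euler}
Let $\zeta\in\mathcal A$, and let $\q=(q)$ divide $p$. Then:
\begin{itemize}
\item[(i)] $\int\chi(b,z)\zeta(z)\,d\mu_p(b,z)=\lambda_\ff^{-1}\,\nu_\chi(\ind_{\roi_p^\times}\zeta)$;
\item[(ii)] $\nu_\chi(\ind_{q\roi_p}\zeta)=\chi(q)\lambda_\q^{-1}\,\nu_\chi(\zeta(qz))$.
\end{itemize}
\end{lemma}

\begin{proof}
For any non-zero $d\in\roi$, the relation $\Psi|U_\q=\lambda_\q\Psi$ gives $\lambda_\q\nu_{a,d}=\sum_{j\bmod q}\nu_{a+jd,qd}$. The summands have disjoint supports, so
\begin{equation}\label{eq:restrict}
\nu_{a,d}\big|_{a+qd\roi_p}=\lambda_\q^{-1}\nu_{a,qd}.
\end{equation}

(i) Iterating \eqref{eq:restrict} over the prime factors of $\ff$ shows that the restriction of $\nu_{a,g}$ to $a+c\roi_p$ is $\lambda_\ff^{-1}\nu_{a,c}$. Now split the integral according to the image $a$ of $(b,z)$ in $(\roi/c)^\times$.

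(ii) If $q\mid c$, both sides vanish. Otherwise $\nu_\chi=\chi(q)\sum_a\chi(a)\nu_{qa,c}$, and $qa+c\roi_p$ meets $q\roi_p$ in $qa+qc\roi_p$. By \eqref{eq:restrict} and the definition of $\nu_{a,c}$,
\[\nu_{qa,c}(\ind_{q\roi_p}\zeta)=\lambda_\q^{-1}\nu_{qa,qc}(\zeta)=\lambda_\q^{-1}\nu_{a,c}(\zeta(qz)).\qedhere\]
\end{proof}

\section{A logarithmic modular symbol}\label{sec:log}

In this section we construct $\LL_\pri$; no character $\chi$ is involved. Extend $\ell_\pri$ to a homomorphism $\ell:F_\pri^\times\to L$ by setting $\ell(\pi)=0$. This does not depend on the generator $\pi$, since $\roi^\times$ is finite. For $x\in F_p$, the symbols $|x|$ and $\ell(x)$ always refer to the $\pri$-component of $x$.

\subsection{Lowering the level}

Let $X\subset F_p^2$ be the set of vectors whose component at each $\q\mid p$ is non-zero. Let $B$ be the space of locally analytic functions $h:X\to L$ such that $h(t\xi)=N(t)^kh(\xi)$ for all $t\in F_p^\times$. The whole group $G$ acts on $B$ by \eqref{eq:action}, and scalar matrices act trivially.

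The map $B\to\mathcal A$ given by $h\mapsto h(1,z)$ is $\Sigma$-equivariant, by homogeneity. Through it we regard $\Psi$ as an element of $\symb_\n(B^*)_f$, still with $U_\pri$-eigenvalue $\lambda_\pri$.

\begin{lemma}\label{lem:Phi}
Put $\Phi=\Psi+\omega\Psi|W$.
\begin{itemize}
\item[(i)] We have $\Phi\in\symb_\m(B^*)_f$ and $\Phi|W=\omega\Phi$.
\item[(ii)] If $h\in B$ vanishes wherever $|y|>|x|$, then $\Phi\{r-s\}(h)=\Psi\{r-s\}(h(1,z))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:lambda}, $\omega\Phi=\Psi|W+N(\pri)^{-k/2}\Psi|U_\pri$, which has level $\m$ by Lemma \ref{lem:trace}. The remaining claims hold because $W$ is a $\T$-linear involution of $\symb_\n(B^*)$.

(ii) For $z\in\roi_p$, the vector $(1,z)W=(\pi+\pi mz,\,v+\pi uz)$ satisfies $|y|>|x|$, since $v$ is prime to $\pri$. So $(Wh)(1,z)=0$, and $\Psi|W$ contributes nothing.
\end{proof}

\subsection{Extending to logarithmic functions}

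\begin{definition}
Let $\Bt$ be the space of locally analytic functions $h:X\to L$ for which there exists $P\in V$ with
\[h(t\xi)=N(t)^k\big(h(\xi)+\ell(t)P(\xi)\big)\qquad\text{for all }t\in F_p^\times,\ \xi\in X.\]
\end{definition}

The polynomial $P$ is determined by $h$. The map $h\mapsto P$ is $G$-equivariant, with kernel $B$. To see that it is onto, take the logarithm of the larger coordinate:
\[\theta(x,y)=\begin{cases}\ell(x)&\text{if }|x|\ge|y|,\\ \ell(y)&\text{if }|x|<|y|.\end{cases}\]
This is locally analytic on $X$ and satisfies $\theta(t\xi)=\theta(\xi)+\ell(t)$, so $P\theta$ is a preimage of $P$. We thus have an exact sequence of $G$-modules
\begin{equation}\label{eq:ses}
0\longrightarrow B\longrightarrow\Bt\longrightarrow V\longrightarrow0.
\end{equation}

\begin{proposition}\label{prop:lift}
There is a unique $\Phit\in\symb_\m(\Bt^*)_f$ whose restriction to $B$ is $\Phi$.
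\end{proposition}

\begin{proof}
The functor $M\mapsto\Hom(\Delta_0,M^*)$ is exact, since $\Delta_0$ is a free abelian group. So \eqref{eq:ses} gives an exact sequence of $\T$-modules
\[0\longrightarrow\symb_\m(V^*)\longrightarrow\symb_\m(\Bt^*)\longrightarrow\symb_\m(B^*)\xrightarrow{\ \partial\ }\h^1_\m(V^*).\]
Let $R$ be as in Proposition \ref{prop:mult}(i). It fixes $\Phi$ and kills the two outer terms. Hence $\partial\Phi=(\partial\Phi)|R=0$, and $\Phi$ has a preimage $\eta$. Then $\Phit=\eta|R$ is also a preimage. For $\q\ne\pri$, the symbol $\eta|(T_\q-\lambda_\q)$ lies in $\symb_\m(V^*)$, so it is killed by $R$; that is, $\Phit|T_\q=\lambda_\q\Phit$. Uniqueness holds because $\symb_\m(V^*)_f=0$.
\end{proof}

\subsection{The $\LL$-invariant}

The symbol $\omega\Phit|W-\Phit$ lies in $\symb_\n(\Bt^*)_f$, and it vanishes on $B$ by Lemma \ref{lem:Phi}(i). By \eqref{eq:ses} it is an element of $\symb_\n(V^*)_f$, which is $L\phi$ by Proposition \ref{prop:mult}(ii).

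\begin{definition}\label{def:L}
Let $\LL_\pri\in L$ be the scalar such that $\omega\,\Phit|W-\Phit=\LL_\pri\,\phi$.
\end{definition}

Changing the period multiplies $\phi$, $\Psi$, $\Phi$ and $\Phit$ by a common factor, and the coset $\Gamma_0(\n)W$ is independent of our choices. So $\LL_\pri$ depends only on $f$ and $\pri$.

As $\Phit$ has level $\m$ and $W\in\Gamma_0(\m)\delta$, we have $\Phit|W=\Phit|\delta$. The definition therefore gives, for any $r\in F$ and any $h\in\Bt$ with image $P\in V$,
\begin{equation}\label{eq:defect}
\Phit\{\pi r-\infty\}(\delta h)=\omega\,\Phit\{r-\infty\}(h)+\omega\LL_\pri\,\phi\{r-\infty\}(P).
\end{equation}

\section{Relating $\LL_\pri$ to $L$-values}\label{sec:values}

Define $\zeta_0,\zeta_1\in\mathcal A$ to be zero where $|z|<1$, and by
\[\zeta_0(z)=N(z)^{k/2},\qquad\zeta_1(z)=N(z)^{k/2}\ell(z)\qquad\text{where }|z|=1.\]
The function $\zeta_1$ will compute the derivative of $L_p$. It enters through the identity
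\begin{equation}\label{eq:theta}
\theta(\pi x,y)-\theta(x,y)=\begin{cases}\ell(y)-\ell(x)&\text{if }|x|=|y|,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, if $|y|>|x|$ then both terms are $\ell(y)$. If $|y|=|x|$ they are $\ell(y)$ and $\ell(x)$. If $|y|<|x|$ then $|y|\le|\pi x|$, and both are $\ell(x)$ because $\ell(\pi)=0$.

\begin{proposition}\label{prop:key}
Let $c\in\roi$ be prime to $\pri$. There is a function $J:\roi/c\to L$ such that, for all $a\in\roi$,
\[\nu_{\pi a,c}(\zeta_1)=\omega\LL_\pri\,\nu_{a,c}(N^{k/2})+\omega J(a)-J(\pi a).\]
\end{proposition}

\begin{proof}
Put
\[P_a=N\big(x(ax+cy)\big)^{k/2},\qquad h_a=P_a\cdot\theta(x,ax+cy),\qquad J(a)=\Phit\{a/c-\infty\}(h_a).\]
Here $h_a\in\Bt$ has image $P_a\in V$, and $\phi\{a/c-\infty\}(P_a)=\nu_{a,c}(N^{k/2})$. For $j\in\roi$, the matrix $\smat1j01\in\Gamma_0(\m)$ fixes $\infty$, sends $a/c$ to $(a+jc)/c$, and sends $h_a$ to $h_{a+jc}$. So $J(a)$ depends only on $a$ modulo $c$.

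Write $w=\pi ax+cy$. By \eqref{eq:action}, $\delta h_a=P_{\pi a}\cdot\theta(\pi x,w)$. Hence
\[\delta h_a=h_{\pi a}+E,\qquad\text{where }E=P_{\pi a}\cdot\big(\theta(\pi x,w)-\theta(x,w)\big)\in B.\]
By \eqref{eq:theta}, $E$ vanishes unless $|w|=|x|$, and $E(1,z)=\zeta_1(\pi a+cz)$ for $z\in\roi_p$. If $|y|>|x|$, then $|w|=|y|>|x|$ because $|c|=1$, so $E$ vanishes there. Lemma \ref{lem:Phi}(ii) now gives
\[\Phit\{\pi a/c-\infty\}(\delta h_a)=J(\pi a)+\Phi\{\pi a/c-\infty\}(E)=J(\pi a)+\nu_{\pi a,c}(\zeta_1).\]
By \eqref{eq:defect} with $r=a/c$ and $h=h_a$, the left-hand side equals $\omega J(a)+\omega\LL_\pri\,\nu_{a,c}(N^{k/2})$.
\end{proof}

\begin{corollary}\label{cor:key}
If $\chi(\pri)=\omega$, then $\nu_\chi(\zeta_0)=0$ and $\nu_\chi(\zeta_1)=\LL_\pri\,\nu_\chi(N^{k/2})$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:euler}(ii) at $\pri$ gives $\nu_\chi(\zeta_0)=Z_\pri(\chi)\nu_\chi(N^{k/2})$, and $Z_\pri(\chi)=0$ by \eqref{eq:lambda}.

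As $\chi(\pri)\neq0$, the conductor $(c)$ of $\chi$ is prime to $\pri$. Multiply the identity of Proposition \ref{prop:key} by $\chi(\pi a)=\omega\chi(a)$ and sum over $a$ modulo $c$. Since $a\mapsto\pi a$ permutes $\roi/c$, the left-hand side becomes $\nu_\chi(\zeta_1)$, and the sums $\sum\chi(a)J(a)$ and $\sum\chi(\pi a)J(\pi a)$ cancel.
\end{proof}

\section{Exceptional zeros}\label{sec:main}

It remains to account for the other prime above $p$, if there is one.

\begin{theorem}\label{thm:main}
Let $f$ be as in the introduction, and let $\LL_\pri$ be as in Definition \ref{def:L}. Let $\chi$ be any finite order Hecke character with $\chi(\pri)=\omega$, and let $\ff$ be the $p$-part of its conductor. Then $L_p(f,\chi\tm^{k/2},\mathbf{k/2})=0$, and
\[\frac{\partial}{\partial s_\pri}L_p(f,\chi\tm^{k/2},\mathbf s)\Big|_{\mathbf s=\mathbf{k/2}}
=\LL_\pri\Bigg[\prod_{\q\mid p,\ \q\ne\pri}Z_\q(\chi)\Bigg]\frac{K(\chi)}{\lambda_\ff}\cdot\frac{\Lambda(f,\chi,k/2+1)}{\Omega_f}.\]
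\end{theorem}

\begin{proof}
Since $\mu_p$ is continuous, the exponential series in Definition \ref{def:Lp} can be integrated term by term for $\mathbf s$ near $\mathbf{k/2}$. By Lemma \ref{lem:euler}(i), the value and the derivative in question are $\lambda_\ff^{-1}\nu_\chi(\ind_{\roi_p^\times}\zeta_i)$ for $i=0$ and $i=1$ respectively. We claim that
\begin{equation}\label{eq:other}
\nu_\chi(\ind_{\roi_p^\times}\zeta_i)=\Bigg[\prod_{\q\mid p,\ \q\ne\pri}Z_\q(\chi)\Bigg]\nu_\chi(\zeta_i),\qquad i=0,1.
\end{equation}
If $p$ is inert or ramified, then $\ind_{\roi_p^\times}\zeta_i=\zeta_i$ and the product is empty. Suppose that $(p)=\pri\q$ with $\q=(q)\neq\pri$. Then $\ind_{\roi_p^\times}\zeta_i=\zeta_i-\ind_{q\roi_p}\zeta_i$. As $|q|=1$,
\[\zeta_0(qz)=N(\q)^{k/2}\zeta_0(z),\qquad\zeta_1(qz)=N(\q)^{k/2}\big(\zeta_1(z)+\ell(q)\zeta_0(z)\big).\]
So \eqref{eq:other} follows from Lemma \ref{lem:euler}(ii) and the vanishing of $\nu_\chi(\zeta_0)$.

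Substituting Corollary \ref{cor:key} and \eqref{eq:birch} into \eqref{eq:other} completes the proof.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The branch of the logarithm}

The condition $\ell(\pi)=0$ was used only in \eqref{eq:theta}. When $p$ splits, this branch differs from the one that vanishes at $p$. The construction of Section \ref{sec:log} applies to any branch $\ell'=\ell+b\,\ord_\pri$ with $b\in L$, and it then produces the constant $\LL_\pri+b$.

To see this, put $\theta_0=\min(\ord_\pri x,\ord_\pri y)$. The map $h\mapsto h+bP\theta_0$ identifies the extensions \eqref{eq:ses} for $\ell$ and $\ell'$. It commutes with $G\cap\GL_2(\roi_\pri)$, so it matches the two lifts of $\Phi$ given by Proposition \ref{prop:lift}. On the other hand,
\[\delta(P\theta_0)=(\delta P)\theta_0+\delta\big(P\ind_{|y|\le|x|}\big).\]
So on passing to $\ell'$, the left-hand side of \eqref{eq:defect} gains the term $b\,(\Phi|\delta)\{r-\infty\}(P\ind_{|y|\le|x|})$. By Lemma \ref{lem:Phi}, this equals $\omega b\,\phi\{r-\infty\}(P)$, as required.

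\subsection{Other descriptions of $\LL_\pri$}

It follows that $\ell-\LL_\pri\,\ord_\pri$ is the unique branch for which the lift of $\Phi$ is an Atkin--Lehner eigenvector. This is the analogue for our symbols of the way automorphic $\LL$-invariants are characterised in \cite{Bre10,Spi14,GP21}. Like the main theorem of \cite{BW19}, Theorem \ref{thm:main} makes no assertion about the Galois-theoretic $\LL$-invariant of $f$.

\small
\begin{thebibliography}{BGW25}

\bibitem[AL70]{AL70} A.~O.~L. Atkin and J.~Lehner. Hecke operators on $\Gamma_0(m)$. \emph{Math. Ann.} 185 (1970), 134--160.

\bibitem[AS86]{AS86} A.~Ash and G.~Stevens. Modular forms in characteristic $\ell$ and special values of their $L$-functions. \emph{Duke Math. J.} 53 (1986), 849--868.

\bibitem[BDI10]{BDI10} M.~Bertolini, H.~Darmon and A.~Iovita. Families of automorphic forms on definite quaternion algebras and Teitelbaum's conjecture. \emph{Ast\'erisque} 331 (2010), 29--64.

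\bibitem[Ber17]{Ber17} F.~Bergunde. PhD thesis, Universit\"at Bielefeld, 2017.

\bibitem[BGW25]{BGW25} D.~Barrera Salazar, A.~Graham and C.~Williams. Local-global compatibility and the exceptional zero conjecture for $\GL(3)$. arXiv:2508.10225.

\bibitem[Bre04]{Bre04} C.~Breuil. Invariant $\LL$ et s\'erie sp\'eciale $p$-adique. \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 559--610.

\bibitem[Bre10]{Bre10} C.~Breuil. S\'erie sp\'eciale $p$-adique et cohomologie \'etale compl\'et\'ee. \emph{Ast\'erisque} 331 (2010), 65--115.

\bibitem[BS73]{BS73} A.~Borel and J.-P. Serre. Corners and arithmetic groups. \emph{Comment. Math. Helv.} 48 (1973), 436--491.

\bibitem[BW19]{BW19} D.~Barrera Salazar and C.~Williams. Exceptional zeros and $\LL$-invariants of Bianchi modular forms. \emph{Trans. Amer. Math. Soc.} 372 (2019), 1--34. References are to arXiv:1707.04049.

\bibitem[Cas73]{Cas73} W.~Casselman. On some results of Atkin and Lehner. \emph{Math. Ann.} 201 (1973), 301--314.

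\bibitem[Dar01]{Dar01} H.~Darmon. Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications. \emph{Ann. of Math.} 154 (2001), 589--639.

\bibitem[Dep16]{Dep16} H.~Deppe. $p$-adic $L$-functions of automorphic forms and exceptional zeros. \emph{Doc. Math.} 21 (2016), 689--734.

\bibitem[DG12]{DG12} S.~Dasgupta and M.~Greenberg. $\LL$-invariants and Shimura curves. \emph{Algebra Number Theory} 6 (2012), 455--485.

\bibitem[Eme05]{Eme05} M.~Emerton. $p$-adic $L$-functions and unitary completions of representations of $p$-adic reductive groups. \emph{Duke Math. J.} 130 (2005), 353--392.

\bibitem[GP21]{GP21} L.~Gehrmann and M.~R. Pati. $\LL$-invariants for cohomological representations of $\mathrm{PGL}(2)$ over arbitrary number fields. arXiv:2109.14949.

\bibitem[GS93]{GS93} R.~Greenberg and G.~Stevens. $p$-adic $L$-functions and $p$-adic periods of modular forms. \emph{Invent. Math.} 111 (1993), 407--447.

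\bibitem[Har87]{Har87} G.~Harder. Eisenstein cohomology of arithmetic groups. The case $\GL_2$. \emph{Invent. Math.} 89 (1987), 37--118.

\bibitem[Hid94]{Hid94} H.~Hida. On the critical values of $L$-functions of $\GL(2)$ and $\GL(2)\times\GL(2)$. \emph{Duke Math. J.} 74 (1994), 431--529.

\bibitem[JL70]{JL70} H.~Jacquet and R.~P. Langlands. \emph{Automorphic forms on $\GL(2)$}. Lecture Notes in Math. 114, Springer, 1970.

\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika. On Euler products and the classification of automorphic forms II. \emph{Amer. J. Math.} 103 (1981), 777--815.

\bibitem[MTT86]{MTT86} B.~Mazur, J.~Tate and J.~Teitelbaum. On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer. \emph{Invent. Math.} 84 (1986), 1--48.

\bibitem[Ort04]{Ort04} L.~Orton. An elementary proof of a weak exceptional zero conjecture. \emph{Canad. J. Math.} 56 (2004), 373--405.

\bibitem[Spi14]{Spi14} M.~Spie{\ss}. On special zeros of $p$-adic $L$-functions of Hilbert modular forms. \emph{Invent. Math.} 196 (2014), 69--138.

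\bibitem[Wil17]{Wil17} C.~Williams. $P$-adic $L$-functions of Bianchi modular forms. \emph{Proc. Lond. Math. Soc.} 114 (2017), 614--656.

\end{thebibliography}

\end{document}
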